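\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\QED}{\mbox{\rule[-.5pt]{4pt}{7.5pt}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Weighted inequalities for chords, with application to
uniqueness of equilibrium loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent {\small Among loops of a given length, the circle is known
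to maximize the ground-state energy of
$-\Delta-\alpha\delta(x-\Gamma)$ in the plane and to minimize the
energy of a uniformly charged thread. We prove that it is the only
\emph{critical} shape. For the Schr\"odinger operator this holds among
all smooth Jordan curves and at every coupling. For the thread it
holds for a class of potentials containing all $r^{-p}$, $0<p<3$,
among the space curves which can be seen without crossings from at
least one point outside their convex hull. If the coupling or the
charge varies along the loop, there is still at most one such critical
shape, and it is convex and globally optimal. These results come from
one geometric theorem on weighted means of squared chords. We also
deform an arbitrary smooth Jordan curve into a circle in such a way
that all the homogeneous energies improve at once. Finally, we show
that for $p=3/2$ the circle is the only stable equilibrium in $\R^3$,
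with no assumption about crossings.}
\end{quote}


\section{Introduction}

An isoperimetric theorem tells us which shape is the best one. It does
not tell us that a physical system will reach this shape, because
there may be other equilibria. Excluding them is a separate problem,
solved for soap bubbles by Alexandrov and for torsion by Serrin. We
take it up here for the two problems studied by Exner, Harrell and
Loss in \cite{EHL}.

The first one concerns a leaky quantum wire, that is, the operator
 \begin{equation} \label{formal}
 H_{\alpha,\Gamma}= -\Delta-\alpha\delta(x-\Gamma)
 \end{equation}
in $L^2(\R^2)$, where $\alpha>0$ and $\Gamma$ is a closed curve of
length $L$. The second one asks for the shape of a flexible,
inextensible closed thread in $\R^3$ whose points repel each other
through the Coulomb potential. If the latter is replaced by $r^{-p}$,
$0<p<3$, one gets the energies of O'Hara \cite{OH}, of which $p=2$ is
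the M\"obius energy \cite{FHW}.

In both problems the global extremum is the circle
\cite{ACFGH, EHL}; see also the earlier local result \cite{Ex}. The
reason is the inequality
 \begin{equation} \label{luko}
 \frac1L\int_0^L |\Gamma(s\!+\!u)-\Gamma(s)|^2\,\D s \,\le\,
 \frac{L^2}{\pi^2}\,\sin^2\frac{\pi u}{L}\,,\qquad 0<u\le \frac L2\,,
 \end{equation}
which goes back to L\"uk\H{o} \cite{Lu} and is strict unless $\Gamma$
is a circle. This argument compares values of the energy and says
nothing about its first variation away from the circle. It also relies
on invariance under shifts of $s$, and is lost as soon as the coupling
or the charge is not constant.

Much less is known about equilibria. In space there are knotted ones
for $2\le p<3$ \cite{FHW, OH, BR}, so some geometric restriction is
unavoidable. In the plane the circle is known to be the only one for
$p=2$, where M\"obius invariance is available \cite{Bl2}. For charged
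planar polygons, the carpenter's rule theorem \cite{CDR} rules out
nonconvex equilibria, an idea exploited in \cite{CDIO}, and uniqueness
of the convex equilibrium was proved for pentagons in \cite{KPSZ}. We
know of no classification for the Coulomb thread, even in the plane,
nor for the operator (\ref{formal}).

We show that the circle is the only critical loop for the ground-state
energy of (\ref{formal}), and the only equilibrium of a uniformly
charged thread which has a parallel or central projection without
crossings (Theorems~\ref{leaky} and~\ref{thread}). Symmetry is not the
reason: uniqueness persists for every positive profile of the coupling
or of the charge. What lies behind it is Theorem~\ref{main}, by which
a loop with such a projection that is \emph{stationary} for a weighted
mean of squared chords necessarily \emph{maximizes} this mean, among
loops in all dimensions.

The model for Theorem~\ref{main} is the theory of tensegrities. For
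polygons, its ingredients correspond to the theorem of Connelly,
Demaine and Rote \cite{CDR}, to Connelly's theorem on stresses of
convex polygons \cite{Co}, and to the projective invariance of
stresses \cite{RW}. For a continuous thread the forces are singular
and the tension is typically infinite, so other proofs are needed. We
obtain convexity by a quantitative argument from Pardon's unfolding
theorem \cite{Pa}, and the inequality from an explicit deformation
built of holomorphic functions.

The last two sections contain a deformation to the circle which is
monotone for all the homogeneous problems simultaneously, and a
discussion of loops all of whose projections have crossings.


\section{Weighted mean-chord inequalities} \label{geom}

Let $\T=\R/L\Z$. A \emph{loop} is a Lipschitz map $\Gamma:\T\to\R^d$
with $|\dot\Gamma|=1$ a.e. The word \emph{smooth} means $C^\infty$,
and $\CC$ denotes the circle of length $L$. Two loops are
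\emph{congruent} if one is the other followed by an isometry. Given
$s,t\in\T$, we denote by $I$ the shorter arc between them and by $u$
its length, and we write
 $$
 [Y]:=Y(s)-Y(t)\,,\qquad D_\Gamma(s,t):=|[\Gamma]|^2\,.
 $$
Double integrals with no domain indicated are taken over $\T^2$ with
respect to $\D s\,\D t$. A \emph{weight} is a symmetric measurable
function on $\T^2$ such that
 \begin{equation} \label{weight}
 c\le \omega(s,t)\le C u^{-\beta}\qquad
 \text{for some } c,C>0 \text{ and } \beta<5\,.
 \end{equation}

A \emph{flex} of a smooth immersed closed curve $\Gamma:\T\to\R^d$ is
a smooth $V:\T\to\R^d$ with $\dot\Gamma\cdot\dot V=0$. It satisfies
 \begin{equation} \label{u4}
 [\Gamma]\cdot[V]=-\frac12\int_I\!\int_I
 \big(\dot\Gamma(a)-\dot\Gamma(b)\big)\cdot
 \big(\dot V(a)-\dot V(b)\big)\,\D a\,\D b=\OO(u^4)\,,
 \end{equation}
so the following integral converges absolutely. We call $\Gamma$
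\emph{$\omega$-stationary} if
 \begin{equation} \label{stat}
 \iint\omega\,[\Gamma]\cdot[V]=0\qquad\text{for every flex } V\,.
 \end{equation}
The circle is stationary for each weight depending on $u$ only.
Indeed, for fixed $t-s$ the integral of $[\CC]\cdot[V]$ over $s$ is a
multiple of $\int\ddot\CC\cdot V=-\int\dot\CC\cdot\dot V=0$.

A \emph{projective image} of $\Gamma$ is a curve
$(A\Gamma+b)/z(\Gamma)$, where $A:\R^d\to\R^n$ is linear, $b\in\R^n$,
and $z$ is an affine function positive on $\Gamma$. We say that
$\Gamma$ \emph{has a simple view} if one of its projective images in
$\R^2$ is a smooth embedding. In $\R^3$ this covers all parallel
projections and all central projections from points outside the convex
hull. Thus every smooth planar Jordan curve has a simple view. So does
every smooth embedded loop with average crossing number less than one,
and every smooth embedded loop on a smooth strictly convex surface, as
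one sees by projecting from a point of the surface which is not on the
loop.

\begin{theorem} \label{main}
Let $\omega$ be a weight and let $\Gamma$ be a smooth
$\omega$-stationary loop in $\R^d$ which has a simple view. Then
$\Gamma$ is planar and convex, and
 \begin{equation} \label{wineq}
 \iint\omega(s,t)\Big(|X(s)-X(t)|^2-|\Gamma(s)-\Gamma(t)|^2\Big)\le0
 \end{equation}
for every smooth loop $X:\T\to\R^n$, $n\ge2$. Equality holds only if
$X$ is congruent to $\Gamma$.
\end{theorem}

Taking $\Gamma=\CC$ and concentrating the weight near one value of $u$
we recover (\ref{luko}). The proof requires three auxiliary results.
The first says that lengthening the chords can only reduce the
curvature.

\begin{lemma} \label{curv}
If a loop $X$ satisfies $u^2-D_X\le Ku^4$, then $X\in C^{1,1}$ and
$|\ddot X|\le4\sqrt K$. If $Y$ is a $C^{1,1}$ loop and $D_X\ge D_Y$,
then $X\in C^{1,1}$ and $|\ddot X|\le|\ddot Y|$ a.e.
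\end{lemma}
{\sl Proof:} The parallelogram identity gives, for small $h>0$,
 $$
 |X(s+h)-2X(s)+X(s-h)|^2\le 4h^2-D_X(s-h,s+h)\le16Kh^4\,,
 $$
which proves the first claim. Next we use the identity
 $$
 u^2-D_Y=\frac12\int_I\!\int_I|\dot Y(a)-\dot Y(b)|^2\,\D a\,\D b\,.
 $$
The right side is $\OO(u^4)$, so the first claim applies to $X$. If
$I$ is centered at a point $s$ where $\dot Y$ is differentiable, it
equals $\frac1{12}|\ddot Y(s)|^2u^4+o(u^4)$. The same is true for $X$,
and it remains to compare the two expansions. \hfill\QED

\begin{proposition} \label{convex}
A smooth embedded closed curve $\gamma$ in the plane which is
stationary for some weight is convex.
\end{proposition}
{\sl Proof:} A change of parameter turns a weight into a weight, so we
may suppose that $\gamma$ is a loop in $\C$. We write
$\dot\gamma=\e^{i\theta}$ and $k=\dot\theta$. By Pardon's theorem
\cite{Pa}, every rectifiable simple closed planar curve can be
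deformed continuously into a convex one, preserving arc length, so
that the distance between any two of its points never decreases. It is
therefore enough to prove the following claim:
\begin{quote}
\emph{Every planar loop $X$ with $D_X\ge D_\gamma$ which is
sufficiently close to $\gamma$ in the uniform norm is congruent to
$\gamma$.}
\end{quote}
Indeed, the set of times at which Pardon's deformation is congruent to
$\gamma$ is then both open and closed.

Let $X$ run through a sequence of such loops converging to $\gamma$,
and put $\delta:=\iint(D_X-D_\gamma)$. The constants $C$ below depend
only on $\gamma$ and $\omega$.

\emph{Step 1: after a small rigid motion of $X$, the difference
$w:=X-\gamma$ satisfies $\|w\|_1\le C\delta$.} Translate both loops to
have mean zero. The function
$G(s,t)=X(s)\cdot X(t)-\gamma(s)\cdot\gamma(t)$ arises from
$-\frac12(D_X-D_\gamma)$ by subtracting the mean in each variable.
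Since $D_X\ge D_\gamma$, we get $\|G\|_1\le2\delta$. Now
 $$
 \int G(s,t)\gamma(t)\,\D t=AX(s)-A_0\gamma(s)\,,\qquad
 A=\int\gamma X^T,\quad A_0=\int\gamma\gamma^T,
 $$
where the matrix $A_0$ is invertible and $A\to A_0$. Hence
$\|X-B\gamma\|_1\le C\delta$ with $B=A^{-1}A_0\to1$. Inserting this
into $G$ we find that $\gamma(s)\cdot(B^TB-1)\gamma(t)$ has $L^1$ norm
at most $C\delta$, so $|B^TB-1|\le C\delta$. By polar decomposition
$B$ is within $C\delta$ of a rotation $R$, with $R\to1$, and we
replace $X$ by $R^{-1}X$.

\emph{Step 2: $\delta\le C\|\dot w\|_2^2$.} By Lemma~\ref{curv} the
loops $X$ are bounded in $C^{1,1}$, so they converge in $C^1$. We can
thus write $\dot X=\e^{i\varphi}\dot\gamma$ with a real periodic
Lipschitz function $\varphi$ tending uniformly to zero. The same lemma
gives $|k+\dot\varphi|\le|k|$, and consequently
 \begin{equation} \label{sign}
 |\dot\varphi|\le2|k|\,,\qquad k\dot\varphi\le0\qquad\text{a.e.}
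 \end{equation}
For a real Lipschitz function $\psi$ on $\T$ put
$\psi_{ab}=\psi(a)-\psi(b)$, define $\theta_{ab}$ in the same way
using a continuous branch of $\theta$ on $I$, and set
 $$
 \ell(\psi):=-\iint\omega(s,t)\int_I\!\int_I
 \psi_{ab}\sin\theta_{ab}\,\D a\,\D b\,.
 $$
If $\psi$ is smooth and $\int\psi\dot\gamma=0$, a primitive $V$ of
$i\psi\dot\gamma$ is a flex and
$\ell(\psi)=2\iint\omega\,[\gamma]\cdot[V]=0$. It follows that
$\ell(\psi)=\lambda\cdot\int\psi\dot\gamma$ for a fixed vector
$\lambda$ and all smooth $\psi$. By mollification and dominated
convergence this extends to Lipschitz $\psi$. Since $X$ is closed,
$\int(\e^{i\varphi}-1)\dot\gamma=0$, whence
$|\int\varphi\dot\gamma|\le\frac12\|\varphi\|_2^2$ and
$|\ell(\varphi)|\le C\|\varphi\|_2^2$. On the other hand,
 $$
 D_X-D_\gamma=\int_I\!\int_I
 \big(\cos(\theta_{ab}+\varphi_{ab})-\cos\theta_{ab}\big)\,\D a\,\D b\,.
 $$
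If $u\max|k|\le\pi/2$, both arguments lie in $[-\pi/2,\pi/2]$, where
the cosine is concave, and the integrand is at most
$-\varphi_{ab}\sin\theta_{ab}$. For the remaining $u$ the same bound
holds after adding $\frac12\varphi_{ab}^2$, and there $\omega$ is
bounded. Therefore
 $$
 c\,\delta\le\iint\omega\,(D_X-D_\gamma)\le
 \ell(\varphi)+C\|\varphi\|_2^2\le C\|\varphi\|_2^2
 \le C\|\dot w\|_2^2\,,
 $$
where the last step uses $|\dot w|=2|\sin(\varphi/2)|$.

\emph{Step 3: $\|\dot w\|_2^2\le o(1)\|w\|_1$.} We have
$\sin\varphi=(i\dot\gamma)\cdot\dot w$, and eventually
$\cos\varphi\ge\frac12$. By (\ref{sign}) and two integrations by parts,
 $$
 \frac12\int|k\dot\varphi|\le-\int k\,\dot\varphi\cos\varphi
 =\int\dot k\,(i\dot\gamma)\cdot\dot w\le C\|w\|_1\,.
 $$
Furthermore,
$\|\dot w\|_2^2=-\int w\cdot\ddot w\le
\int|w|\big(|\dot\varphi|+|k\varphi|\big)$. Fix $\varepsilon>0$. Where
$|k|\le\varepsilon$ we use $|\dot\varphi|\le2\varepsilon$, and
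elsewhere $|\dot\varphi|\le\varepsilon^{-1}|k\dot\varphi|$. This
yields
 $$
 \|\dot w\|_2^2\le\big(2\varepsilon+C\varepsilon^{-1}\|w\|_\infty
 +C\|\varphi\|_\infty\big)\|w\|_1\,,
 $$
which proves the assertion because $\varepsilon$ is arbitrary.

The three steps together give $\|w\|_1\le o(1)\|w\|_1$. Hence $w=0$
from some point of the sequence on, and the claim follows. \hfill\QED
\vspace{.5em}

The next result may be regarded as an explicit infinitesimal form of
the majorization theorems of Reshetnyak and Sallee \cite{Re, Sa}.

\begin{proposition} \label{field}
Let $\gamma:\T\to\R^2$ be a smooth embedded convex curve and let
$g:\T\to\R$ be smooth. There is a smooth $v:\T\to\R^2$ such that
 \begin{equation} \label{vfield}
 2\,\dot\gamma\cdot\dot v=\dot g^2\,,\qquad
 2\,[\gamma]\cdot[v]\ge[g]^2\quad\text{for all } s,t\,.
 \end{equation}
If the second relation is an equality for all $s,t$, then $g$ is an
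affine function of $\gamma$.
\end{proposition}
{\sl Proof:} Let $\Omega\subset\C$ be the domain bounded by $\gamma$
and let $h$ be the harmonic function with boundary values $g$. The
function $F=h_x-ih_y$ is holomorphic, and for a unit vector $e\in\C$
we have $\partial_eh=\re(Fe)$, so that
 $$
 2(\partial_eh)^2=|F|^2+\re(F^2e^2)\,.
 $$
Let $m$ be the harmonic function which equals $|F|^2$ on
$\partial\Omega$. Since $|F|^2$ is subharmonic, $m\ge|F|^2$ in
$\Omega$. Choose holomorphic functions $P,Q$ with $\re P'=m$ and
$Q'=F^2$. All these functions are smooth on $\overline\Omega$. The
vector field $v=\frac14(P+\overline Q)$ satisfies
 \begin{equation} \label{strain}
 2\,e\cdot\partial_ev=\frac12\big(m+\re(F^2e^2)\big)
 =(\partial_eh)^2+\frac12\big(m-|F|^2\big)\,.
 \end{equation}
On the boundary the last term vanishes, so the restriction of $v$ to
$\gamma$ obeys the first relation in (\ref{vfield}). A chord of length
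$r$ and direction $e$ lies in $\overline\Omega$ by convexity.
Integrating (\ref{strain}) along it and using the Schwarz inequality,
we obtain
 $$
 2\,[\gamma]\cdot[v]=r\int(\partial_eh)^2+\frac r2\int\big(m-|F|^2\big)
 \ge[g]^2\,.
 $$
If equality holds for all chords, then $m=|F|^2$. In that case
$4|F'|^2=\Delta|F|^2=0$, and $h$ is affine. \hfill\QED
\vspace{.5em}

\noindent{\sl Proof of Theorem~\ref{main}:} We check first that
stationarity passes to projective images. Let
$\sigma=(A\Gamma+b)/z$ be an immersed one, where
$z=a\cdot\Gamma+z_0>0$, and let $W$ be a flex of $\sigma$. Put
$V=z\big(A^TW-(\sigma\cdot W)a\big)$. Since $A[\Gamma]=[z\sigma]$ and
$a\cdot[\Gamma]=[z]$, we have
$[\Gamma]\cdot V(t)=z(s)z(t)\,[\sigma]\cdot W(t)$, and the same with
$V(s)$ and $W(s)$. Thus
 $$
 [\Gamma]\cdot[V]=z(s)z(t)\,[\sigma]\cdot[W]\,.
 $$
Dividing by $u^2$ and letting $t\to s$ we see that $V$ is a flex of
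$\Gamma$. Hence $\sigma$ is stationary for the weight
$z(s)z(t)\omega(s,t)$.

Let now $\gamma=(A\Gamma+b)/z$ be a simple view. It is convex by
Proposition~\ref{convex}. Take any affine function $l$ on $\R^d$ and
put $g=l(\Gamma)/z$. The curve $\sigma=(\gamma,g)$ in $\R^3$ is again
a projective image of $\Gamma$, so it is stationary. With $v$ from
Proposition~\ref{field}, the field $W=(v,-g/2)$ is a flex of $\sigma$
and
 $$
 2\,[\sigma]\cdot[W]=2\,[\gamma]\cdot[v]-[g]^2\ge0\,.
 $$
By stationarity this continuous function vanishes identically, so $g$
is an affine function of $\gamma$. In other words, $l(\Gamma)$ is a
linear combination of $z$ and the two components of $z\gamma$. The
restrictions of affine functions to $\Gamma$ thus form a space of
dimension at most three, which means that $\Gamma$ is planar. It is
embedded because $\gamma$ is, and hence convex by
Proposition~\ref{convex}.

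To prove (\ref{wineq}), identify the plane of $\Gamma$ with $\R^2$ and
apply Proposition~\ref{field} to $\Gamma$ and to each coordinate $X_j$
of $X$. This gives fields $v_1,\dots,v_n$. For
$V=\sum_jv_j-\frac12\Gamma$ we get
 $$
 2\,\dot\Gamma\cdot\dot V=|\dot X|^2-1=0\,,\qquad
 2\,[\Gamma]\cdot[V]\ge D_X-D_\Gamma\,.
 $$
So $V$ is a flex, and (\ref{wineq}) follows from (\ref{stat}). In case
of equality each $X_j$ is an affine function of $\Gamma$, say
$X=B\Gamma+b$. Since $\dot\Gamma$ runs through all unit vectors of the
plane and $|B\dot\Gamma|=1$, the map $B$ is an isometry. \hfill\QED


\section{Equilibria of a charged thread} \label{elstat}

Consider a thread carrying a continuous charge density
$q:\T\to(0,\infty)$. About the pair potential $f\in C^1(0,\infty)$ we
assume that
 \begin{equation} \label{pot}
 f'<0\,,\qquad x\mapsto f(\sqrt x)\ \text{is convex},\qquad
 f'(r)=\OO(r^{-1-p})\ \text{as } r\to0
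 \end{equation}
for some $p<3$. This includes $r^{-p}$ for $0<p<3$, the screened
Coulomb potential $\e^{-\kappa r}/r$, the logarithmic potential, and
$-r^{\nu}$ for $0<\nu\le2$. The renormalized energy is
 \begin{equation} \label{energy}
 E(\Gamma):=\iint q(s)q(t)\Big(f\big(|\Gamma(s)-\Gamma(t)|\big)-f(u)\Big)\,.
 \end{equation}
It is finite for embedded $C^{1,1}$ loops. For $q=1$ and $f(r)=1/r$ it
differs by a constant from the energy used in \cite{EHL}. A smooth
embedded loop $\Gamma$ is an \emph{equilibrium} if the derivative of
$E(\Gamma_\tau)$ vanishes at $\tau=0$ for every smooth family of loops
with $\Gamma_0=\Gamma$.

\begin{theorem} \label{thread}
Assume (\ref{pot}). An equilibrium in $\R^d$ which has a simple view
is planar and convex, and every smooth embedded loop not congruent to
it, in any dimension, has a larger energy. In particular, there is at
most one such equilibrium up to congruence. If $q$ is constant, it is
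the circle.
\end{theorem}
{\sl Proof:} The velocity of a smooth family of loops is a flex.
Conversely, if $V$ is a flex, the curve $\Gamma+\tau V$ has speed
$1+\OO(\tau^2)$. Rescaling it to length $L$ and passing to arc length,
we get a family of loops with initial velocity $V$. By (\ref{u4}) and
(\ref{pot}) the $\tau$-derivative of the integrand in (\ref{energy})
is $\OO(u^{2-p})$, uniformly for small $\tau$. Hence
 $$
 \frac{\D}{\D\tau}E(\Gamma_\tau)\Big|_{\tau=0}
 =-\iint\omega\,[\Gamma]\cdot[V]\,,\qquad
 \omega:=-q(s)q(t)\,\frac{f'(r)}{r}\,,
 $$
where $r=|[\Gamma]|$. For a smooth embedded loop $r$ is comparable
with $u$, so $\omega$ is a weight. Thus $\Gamma$ is an equilibrium if
and only if it is stationary for this $\omega$, and
Theorem~\ref{main} applies. The convexity assumption in (\ref{pot})
gives
 $$
 E(X)-E(\Gamma)\ge\frac12\iint\omega\,(D_\Gamma-D_X)\,,
 $$
and the right side is positive unless $X$ is congruent to $\Gamma$.
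Finally, for constant $q$ the weight belonging to $\CC$ depends on $u$
only, so $\CC$ is an equilibrium. \hfill\QED
\vspace{.5em}

Let $E_p$ be the energy with $q=1$ and $f(r)=r^{-p}$. Blatt \cite{Bl1}
proved that for $2<p<3$ and $\lambda>0$ the $L^2$-gradient flow of
$E_p+\lambda L$, started from a smooth embedded curve, has a unique
solution for all times and converges smoothly, after
reparametrization, to a critical point. We can now identify the limit
for planar initial data.

\begin{corollary}
For $2<p<3$ this flow takes every smooth planar Jordan curve to a
circle.
\end{corollary}
{\sl Proof:} By uniqueness and reflection symmetry the curve stays in
its plane. The limit has finite energy and is therefore embedded. It
is an equilibrium, and Theorem~\ref{thread} applies. \hfill\QED


\section{Critical loops for singular interactions} \label{pint}

We return to the operator (\ref{formal}) and allow the coupling to be
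any continuous function $\alpha:\T\to(0,\infty)$. For an embedded
$C^{1,1}$ loop in the plane, $H_{\alpha,\Gamma}$ is defined by the
form
 $$
 \psi\mapsto\int_{\R^2}|\nabla\psi|^2\,\D x
 -\int_\T\alpha(s)\,|\psi(\Gamma(s))|^2\,\D s\,,
 \qquad\psi\in H^1(\R^2)\,,
 $$
and has a lowest eigenvalue $\epsilon_1(\Gamma)<0$. We call a smooth
embedded loop \emph{critical} if the derivative of $\epsilon_1$
vanishes along every smooth family of planar loops passing through it.

\begin{theorem} \label{leaky}
A critical loop $\Gamma$ is convex, and
$\epsilon_1(X)<\epsilon_1(\Gamma)$ for every smooth embedded planar
loop $X$ not congruent to it. In particular, for every constant
$\alpha>0$ the circle is the only critical point of the ground-state
energy among smooth Jordan curves of length $L$.
\end{theorem}
{\sl Proof:} As in \cite{Ex, EHL} we use the Birman--Schwinger
principle of \cite{BEKS}. For $\kappa>0$ let $\mu_\Gamma(\kappa)$ be
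the largest eigenvalue of the operator on $L^2(\T)$ with the kernel
 $$
 \RR_\Gamma^\kappa(s,t)=\frac{\sqrt{\alpha(s)\alpha(t)}}{2\pi}\,
 K_0(\kappa r)\,,\qquad r=|\Gamma(s)-\Gamma(t)|\,.
 $$
The function $\mu_\Gamma$ is strictly decreasing, and
$\epsilon_1(\Gamma)=-\kappa^2$ holds precisely when
$\mu_\Gamma(\kappa)=1$. Fix this value of $\kappa$. The kernel is
positive and has only a logarithmic singularity, so the eigenvalue is
simple and the normalized eigenfunction $\phi$ can be taken continuous
and strictly positive.

Along a smooth family $\Gamma_\tau$ with initial velocity $V$, the
derivatives of the kernel with respect to $\kappa$ and $\tau$ are
bounded, and continuous off the diagonal. The eigenvalue is therefore
$C^1$ in $(\kappa,\tau)$, with $\partial_\kappa\mu<0$ and
 $$
 \partial_\tau\mu\big|_{\tau=0}=-\iint\omega\,[\Gamma]\cdot[V]\,,\qquad
 \omega:=\frac{\sqrt{\alpha(s)\alpha(t)}}{2\pi}\,\phi(s)\phi(t)\,
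 \frac{\kappa K_1(\kappa r)}{r}\,.
 $$
This $\omega$ satisfies (\ref{weight}) with $\beta=2$. By the implicit
function theorem, $\Gamma$ is critical if and only if it is
$\omega$-stationary. In that case it is convex by Theorem~\ref{main}.
Now use $\phi$ as a trial function for another loop $X$. Since
$x\mapsto K_0(\kappa\sqrt x)$ is convex,
 $$
 \mu_X(\kappa)\ge(\phi,\RR_X^\kappa\phi)\ge
 1+\frac12\iint\omega\,(D_\Gamma-D_X)\,.
 $$
If $X$ is not congruent to $\Gamma$, the right side exceeds one, and
thus $\epsilon_1(X)<-\kappa^2$.

For constant $\alpha$ and $\Gamma=\CC$ the function $\phi$ is
constant. Then $\omega$ depends on $u$ only, so the circle is
critical, and by the strict inequality just proved no other shape can
be. \hfill\QED


\section{A monotone deformation to the circle} \label{deform}

In the plane the homogeneous problems thus have no critical shape
except the optimal one. One can say more: there is a way to the circle
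which works for all of them at the same time.

\begin{theorem} \label{flow}
Every embedded $C^{1,1}$ loop in the plane can be joined to a circle
by a continuous path of such loops with the following property. Along
the path, $\epsilon_1$ is nondecreasing for every constant $\alpha>0$,
and the energy (\ref{energy}) with $q=1$ is nonincreasing for every
$f$ satisfying (\ref{pot}).
\end{theorem}
{\sl Proof:} Let $\FF(\Gamma)$ stand for $E(\Gamma)$ or for
$\mu_\Gamma(\kappa)$ with any $\kappa>0$. We have to make all these
functionals nonincreasing. Their kernels are convex decreasing
functions of $D_\Gamma$, so for $0\le\lambda\le1$
 \begin{equation} \label{conv}
 D_X\ge\lambda D_Y+(1-\lambda)D_\CC\quad\Longrightarrow\quad
 \FF(X)\le\lambda\FF(Y)+(1-\lambda)\FF(\CC)\le\FF(Y)\,.
 \end{equation}
The last step is the known inequality $\FF(\CC)\le\FF(Y)$, which
follows from (\ref{luko}) and Jensen's inequality, with the constant
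trial function in the case of $\mu$.

We first follow Pardon's deformation. It keeps the loop embedded, and
of class $C^{1,1}$ by Lemma~\ref{curv}. By (\ref{conv}) with
$\lambda=1$ it does not increase $\FF$. It ends at a convex loop
$\Gamma_0$.

Choose $K$ such that both $\Gamma_0$ and $\CC$ satisfy
$u^2-D\le Ku^4$. Let $\KK$ be the set of convex planar loops obeying
this bound, normalized by $X(0)=0$, $\dot X(0)=1$ and counterclockwise
orientation; we may assume $\Gamma_0,\CC\in\KK$. By Lemma~\ref{curv}
this set is compact in $C^1$, and
 \begin{equation} \label{maximal}
 X,Y\in\KK\,,\quad D_X\ge D_Y\quad\Longrightarrow\quad X=Y\,,
 \end{equation}
because the two curvatures are ordered and both have integral $2\pi$.

By Sallee's theorem \cite{Sa} (see also \cite{Re, ACFGH}), for every
loop $Y$ in $\R^n$ there is a convex planar loop $X$ with
$D_X\ge D_Y$. Fix $N\ge2$, put $X_0=\Gamma_0$, and let $X_{j+1}$ be
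obtained in this way from the loop
$\big(\sqrt{1-1/N}\,X_j,\ \sqrt{1/N}\,\CC\big)$ in $\R^4$. Then
 $$
 D_{X_{j+1}}-D_\CC\ge(1-1/N)\big(D_{X_j}-D_\CC\big)\,,
 $$
and by induction $X_j\in\KK$ after normalization. Along a subsequence
$N\to\infty$ the loops $X_{\lfloor N\tau\rfloor}$ converge, for all
rational $\tau\ge0$, to loops $\Gamma_\tau\in\KK$ such that
 \begin{equation} \label{mono}
 \tau\mapsto\e^\tau\big(D_{\Gamma_\tau}-D_\CC\big)\quad
 \text{is pointwise nondecreasing}.
 \end{equation}
At each real $\tau$ the one-sided limits of $D_{\Gamma_\tau}$ exist,
are ordered, and belong to elements of $\KK$. By (\ref{maximal}) they
agree with each other and, for rational $\tau$, with the value at
$\tau$. So $\Gamma_\tau$ extends to a continuous path on $[0,\infty)$
satisfying (\ref{mono}). Any limit point $X$ as $\tau\to\infty$ has
$D_X\ge D_\CC$, hence $\Gamma_\tau\to\CC$. Finally, for $\tau<\tau'$
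the relation (\ref{mono}) is the hypothesis of (\ref{conv}) with
$X=\Gamma_{\tau'}$, $Y=\Gamma_\tau$ and $\lambda=\e^{\tau-\tau'}$.
\hfill\QED


\section{Loops without a simple view} \label{space}

The geometric hypothesis of Theorems~\ref{main} and~\ref{thread}
cannot simply be omitted.

\begin{example}
The doubly covered circle is stationary for every weight depending on
$u$ only, by the same computation as for $\CC$. It violates
(\ref{wineq}) for $X=\CC$. Hence an immersed planar image is not
sufficient.
\end{example}

\begin{example}
For $2<p<3$ the energy $E_p$ attains its minimum in every tame knot
class \cite{OH}, and the minimizers are smooth \cite{BR}. They are
equilibria, and even local minima.
\end{example}

For $p<2$ a knot can be pulled tight at no cost, and one may expect
that noncircular equilibria are at least unstable. Call an equilibrium
\emph{stable} if the second derivative of the energy is nonnegative
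along every smooth family of loops through it. We can confirm this
expectation for one exponent. The proof sums the second variation over
conformal deformations, a device familiar from \cite{LS}.

\begin{theorem} \label{stable}
The circle is the only stable equilibrium of $E_{3/2}$ in $\R^3$.
\end{theorem}
{\sl Proof:} For a smooth embedded closed curve of any length $L$ put
 $$
 U(s):=\lim_{\varepsilon\to0}\Big(\int_{r>\varepsilon}r^{-3/2}\,\D t
 -4\varepsilon^{-1/2}\Big)\,,\qquad
 \hat E:=\int U\,\D s=E_{3/2}-4\sqrt{2L}\,.
 $$
The functional $J=L^{-1/2}\hat E$ is scale invariant, so at a stable
equilibrium its second variation is nonnegative. Normalize $\Gamma$ by
$L=2\pi$ and $\int\Gamma=0$, and set
 $$
 m:=\frac1{2\pi}\int|\Gamma|^2=\frac1{8\pi^2}\iint D_\Gamma\,,\qquad
 S(\Gamma):=\frac14\iint r^{1/2}\,.
 $$
By (\ref{luko}), $m\le1$, with equality for the circle only.

For small $a\in\R^3$ consider the M\"obius transformation
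 $$
 M_a(x)=\rho_a(x)\,(x-|x|^2a)\,,\qquad
 \rho_a(x)=\big(1-2a\cdot x+|a|^2|x|^2\big)^{-1}\,.
 $$
It satisfies $|M_ax-M_ay|^2=\rho_a(x)\rho_a(y)|x-y|^2$. Write
$\chi=\rho_a(\Gamma)^{1/4}$. The interaction element of $M_a\Gamma$ is
$\chi(s)\chi(t)r^{-3/2}\,\D s\,\D t$, and for fixed $s$ its cutoff
corresponds to $r>\varepsilon\chi(s)^{-4}(1+\OO(\varepsilon))$.
Splitting $\chi(s)\chi(t)=\chi(s)^2-\chi(s)[\chi]$ and symmetrizing
the second term, we find
 $$
 \hat E(M_a\Gamma)=\int U\chi^2\,\D s-\frac12\iint[\chi]^2r^{-3/2}\,,
 \qquad L(M_a\Gamma)=\int\chi^4\,\D s\,.
 $$
The function $\chi^2=\rho_a^{1/2}$ is harmonic in $a\in\R^3$; this is
what singles out the exponent. At $a=0$ we have $\chi=1$ and
$\nabla_a\chi=\Gamma/2$, and consequently
$\Delta_a\hat E=-S(\Gamma)$, $\nabla_aL=0$ and $\Delta_aL=2mL$. Thus
 $$
 \Delta_aJ\big|_{a=0}=-L^{-1/2}\big(m\hat E(\Gamma)+S(\Gamma)\big)\,.
 $$
For the circle $J$ does not depend on $a$, so $\hat E(\CC)=-S(\CC)$.
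It remains to show that $m\hat E(\Gamma)+S(\Gamma)>0$ for every other
loop.

Suppose first that $m\ge0.36$. The function
$x\mapsto mx^{-3/4}+\frac14x^{1/4}$ is convex for $x\le28m$, hence on
$(0,\pi^2]$, and decreasing for $x\le12m$, hence on $(0,4]$. Applying
Jensen's inequality and (\ref{luko}) for each $u$, we get
 $$
 m\hat E(\Gamma)+S(\Gamma)\ge m\hat E(\CC)+S(\CC)=(1-m)S(\CC)>0\,.
 $$
If $m<0.36$, the mean of $D_\Gamma$ over the pairs with $u>1$ is at
most $2\pi m/(\pi-1)<1.06$. Using Jensen's inequality for these pairs
and $r\le u$ for the others, we obtain
 $$
 \frac{\hat E(\Gamma)}{2\pi}\ge-4+2(\pi-1)(1.06)^{-3/4}>0\,,
 $$
which finishes the proof. \hfill\QED
\vspace{.5em}

For other exponents the potential $U$ does not drop out of this
computation. In particular, we have not decided whether a Coulomb
thread in $\R^3$ has a stable equilibrium other than the circle. By
Theorem~\ref{thread}, such an equilibrium could not have a simple view.


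\end{document}
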